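\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remdef}[theorem]{Remark/Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\ls}{ls}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ov}{\overline}

\title{Hereditary G-compactness of atomless Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

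\begin{document}

\begin{abstract}
We prove that in any structure interpretable with parameters in an atomless Boolean algebra, every Lascar strong type has diameter at most $2$. In particular, a hereditarily G-compact theory can have the strict order property, which answers a question of Rzepecki. The same bound holds for the reduced power modulo the Fr\'echet filter of any $\aleph_0$-categorical structure with an extremely amenable automorphism group.

We also show that the random partial order is not hereditarily G-compact, although its reduced power is.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{R}, T. Rzepecki called a theory \emph{hereditarily G-compact} if everything interpretable in its models is G-compact. The notion is needed because G-compactness itself can be lost by passing to a reduct or by naming a constant. Simple theories are hereditarily G-compact, since their Lascar strong types have diameter at most $2$ \cite{KP}. On the other side, generalizing the circles of Casanovas, Lascar, Pillay and Ziegler \cite{CLPZ}, Rzepecki proved that no theory interpreting an infinite linear order is hereditarily G-compact, and he obtained the same conclusion for a class of partial orders. He asked whether the strict order property is already enough for this conclusion \cite[Section 6]{R}. We show that it is \emph{not}: the theory of atomless Boolean algebras is hereditarily G-compact, with the same bound $2$ as for simple theories. This is a special case of Theorem \ref{main} on Boolean powers. To our knowledge, no hereditarily G-compact theory with the strict order property was known before. Note that $\aleph_0$-categoricity alone does not even imply G-compactness \cite{I}.

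A Boolean power $M$ is G-compact for the easy reason that every type has an invariant extension. The difficulty is that a structure $N$ interpreted in $M$ may have many automorphisms which do not come from $M$, just as a circle obtained by closing up a line has rotations. We do not try to determine these automorphisms. We study instead their canonical forms in the sense of Bodirsky, Pinsker and Tsankov \cite{BPT}, which we call \emph{charts}.

The main tool is a configuration called a \emph{ladder}. It records a sequence of more and more generic types of a pair in $M$, and its \emph{height} is the number of times that the type in $N$ changes along the sequence. Heights are bounded. (A count of alternations of this kind is used for equationality in \cite{MZ}.) Using the product decomposition of $M$, in the manner of Feferman and Vaught \cite{FV}, we show in Section \ref{sec:ladder} that a ladder can be carried through any chart without losing height. In Section \ref{sec:class} a ladder of maximal height is used to classify the positions which a copy of $N$ can take over a finite set. In Section \ref{sec:lascar} the classification yields invariant equivalence relations with finitely many classes, and these bound the Lascar distance. Examples are given in Section \ref{sec:ex}.

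The rest of this section contains the definitions and the facts that we need.

\begin{definition}
For tuples $a,b$ in a monster model, we write $d(a,b)\leq n$ if there are $a=a_0,\ldots,a_n=b$ such that each pair $a_i,a_{i+1}$ has the same type over some model. We write $a\equiv^L b$ if $d(a,b)<\omega$. A theory is \emph{$n$-G-compact} if $a\equiv^Lb$ implies $d(a,b)\leq n$, and \emph{G-compact} if it is $n$-G-compact for some $n$. It is \emph{hereditarily ($n$-)G-compact} if every structure interpretable with parameters in one of its models, possibly with infinitely many sorts and symbols, has an ($n$-)G-compact theory.
\end{definition}

These definitions agree with those of \cite{R}. Recall that $\equiv^L$ is the finest bounded invariant equivalence relation.

\begin{remark}\label{finitary}
By compactness, $d(a,b)\leq 1$ iff
\[\models\exists z\,\Big(\psi(z)\wedge\bigwedge_{i<k}\big(\varphi_i(a,z)\leftrightarrow\varphi_i(b,z)\big)\Big)\]
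for every consistent formula $\psi$ and all formulas $\varphi_0,\ldots,\varphi_{k-1}$. Hence the condition $d(a,b)\leq n$ is type-definable, and it passes to subtuples and to reducts. If it fails, then it fails for some finite subtuples in some finite sublanguage.
\end{remark}

A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. Permutation groups carry the topology of pointwise convergence.

\medskip

{\bf Throughout, $K$ is a countable $\aleph_0$-categorical structure, or a finite structure with at least two elements, such that $\Aut(K)$ is extremely amenable. The Cantor space is denoted by $X$.}

\begin{definition}
The \emph{Boolean power} $M$ of $K$ is the set of locally constant functions $X\to K$. For every formula $\varphi(v_1,\ldots,v_n)$ of $K$, it carries the relation ``$K\models\varphi(a_1(\xi),\ldots,a_n(\xi))$ for all $\xi\in X$''.

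A \emph{row} of a finite tuple $a$ from $M$ is a type of the form $\tp^K(a(\xi))$ with $\xi\in X$. The \emph{pattern} $\pat(a)$ is the set of rows of $a$.
\end{definition}

If $K=\{0,1\}$ with both elements named, then $M$ is interdefinable with the countable atomless Boolean algebra, and a row is just a string of $0$'s and $1$'s. The reader may keep this case in mind.

\begin{remark}\label{patterns}
The homeomorphisms of $X$ act on $M$ by automorphisms, and so does the group $\Gamma_1$ of locally constant maps $X\to\Aut(K)$. Two tuples with the same pattern are conjugate: first match the clopen sets on which the rows occur by a homeomorphism, and then apply an element of $\Gamma_1$. So types in $M$ correspond to patterns, and $M$ is $\aleph_0$-categorical. Every non-empty set of $n$-types of $K$ is a pattern.
\end{remark}

\begin{fact}\label{ramsey}
\begin{enumerate}
\item \cite{KPT} There is a linear order on the algebra of clopen subsets of $X$ with the following properties. In any finite subalgebra, $U<V$ iff $U\neq V$ and the largest atom below $U\triangle V$ lies in $V$. The ordered algebra is ultrahomogeneous, and its automorphism group $\Gamma_0$ is extremely amenable.
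\item \cite{BPT} An open subgroup of an extremely amenable group is extremely amenable.
\end{enumerate}
\end{fact}

\begin{remdef}\label{gamma}
The \emph{ordered pattern} of a tuple is the sequence of its rows, without repetition, in decreasing order of the clopen sets on which they occur. Every enumeration of a pattern is an ordered pattern. The ordered pattern of a subtuple is obtained by restricting the rows and keeping only first occurrences.

Let $\Gamma=\Gamma_1\rtimes\Gamma_0\leq\Aut(M)$. As in Remark \ref{patterns}, the orbits of $\Gamma$ on tuples correspond to ordered patterns. Moreover $\Gamma$ is extremely amenable. Indeed $\Gamma_1$ is a directed union of continuous images of the groups $\Aut(K)^k$. So in any compact $\Gamma$-space its fixed points form a non-empty compact $\Gamma_0$-invariant set, in which $\Gamma_0$ has a fixed point.
\end{remdef}

{\bf Until the proof of Theorem \ref{main}, we fix a finite tuple $c$ from $M$ and a one-sorted structure $N$ interpreted in $M$ over $c$ by a surjection $\pi\colon S\to N$.} Thus $S$ is a $c$-definable set of tuples, whose members we treat as single elements, and $N$ is $\aleph_0$-categorical or finite.

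\begin{notation}\label{sum}
By splitting $X$ into $k$ copies of itself we get a bijection $M^k\to M$, written $(a^1,\ldots,a^k)\mapsto a^1\oplus\cdots\oplus a^k$ and applied to tuples coordinatewise, such that
\[\pat(a^1\oplus\cdots\oplus a^k)=\pat(a^1)\cup\cdots\cup\pat(a^k).\]
After composing with an automorphism, we assume $c\oplus\cdots\oplus c=c$.
\end{notation}

\begin{definition}
Let $v$ be a finite set of variables.
\begin{enumerate}
\item For $a\in S^v$, let $\ls(a)$ be the ordered pattern of $(c,a)$. We call $P=\ls(a)$ a \emph{list} in $v$, and say that $a$ \emph{realizes} $P$. The set of its rows is denoted by $\supp P$.
\item We put $\nu(P):=\tp^N(\pi a)$. This depends only on $\supp P$, so we also write $\nu(\supp P)$.
\item For a map $\alpha\colon v'\to v$, the list $\ls(a\circ\alpha)$ depends only on $P$ and $\alpha$. We say that it is obtained from $P$ by \emph{substitution}. Restriction to a subset of the variables is a special case.
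\item Let $P,P'$ be lists in $v$ with the same restriction to each single variable. Their \emph{product} $PP'$ is $P$ followed by the rows of $P'$ not in $P$, in their order in $P'$.
\end{enumerate}
\end{definition}

The product is again a list in $v$, since $S$ is $c$-definable. It is associative and commutes with substitution, and $PP'=P$ if $\supp P'\subseteq\supp P$. (It is the product of a free left regular band.) By Remark/Definition \ref{gamma}, a realization of a restriction of $P$ extends to a realization of $P$.

\begin{remdef}\label{indep}
Tuples $a,b$ from $S$ are \emph{independent} if $\pat(c,a,b)$ consists of all the types of $K$ whose two restrictions lie in $\pat(c,a)$ and $\pat(c,b)$. Since types of $K$ can be amalgamated, every list has a realization independent from a given tuple, and subtuples of independent tuples are independent. For lists $p,q$ we put
\[\gamma(p,q):=\tp^N(\pi a,\pi b),\]
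where $a,b$ are independent realizations of $p,q$. This commutes with substitution in each argument.
\end{remdef}

\section{Charts and ladders}\label{sec:ladder}

Let $t$ be a list in variables $e$, which we think of as parameters. Let $\CL(t)$ be the collection of lists extending $t$ to some finite set of \emph{new} variables, and let $\CL:=\CL(\emptyset)$ be the collection of all lists. For $P\in\CL(t)$, we write $\ov P$ for its restriction to the new variables. Unless said otherwise, other restrictions and substitutions keep the parameters.

\begin{definition}
\begin{enumerate}
\item A map $\CL(t)\to\CL(t')$ is \emph{natural} if it preserves the set of new variables and commutes with substitution in them.
\item Let $t,t'$ have the same variables. A \emph{chart from $t$ to $t'$} is a natural map $h\colon\CL(t)\to\CL(t')$ with $\nu(hP)=\nu(P)$ for all $P$.
\item A \emph{section over $t$} is a natural map $R\colon\CL\to\CL(t)$ such that $\ov R\colon P\mapsto\ov{R(P)}$ is a chart from $\emptyset$ to $\emptyset$.
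\end{enumerate}
\end{definition}

Charts are closed under composition, and a section composed with a chart on either side is a section. If $s$ extends $t$, then a chart $h$ from $t$ restricts to a chart from $s$ to $h(s)$. The next lemma is the canonization argument of \cite{BPT} in our setting.

\begin{lemma}\label{canon}
\begin{enumerate}
\item If $\nu(t)=\nu(t')$, then there is a chart from $t$ to $t'$.
\item If $s$ extends $t$, then there is a natural map $\iota\colon\CL(t)\to\CL(s)$ such that $\iota(P)$ extends $P$ for all $P$. In particular, there is a section over every list.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b,b'$ be finite tuples from $S$, and let $F\colon S\to S$ be any function. The map $\chi(a):=\ls(b',Fa)$, defined on finite tuples from $S$, is a point in a product of finite sets. The stabilizer of $(c,b)$ in $\Gamma$ acts continuously on this product by permuting the arguments, and it is extremely amenable. So the orbit closure of $\chi$ contains a fixed point $\chi_0$. Then $h(\ls(b,a)):=\chi_0(a)$ defines a natural map $\CL(\ls(b))\to\CL(\ls(b'))$. For every $P$ there is $a$ with $P=\ls(b,a)$ and $hP=\ls(b',Fa)$.

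For (1), let $b,b'$ realize $t,t'$, and let $F$ lift an automorphism of $N$ sending $\pi b$ to $\pi b'$. For (2), let $b'$ realize $s$, let $b$ be its subtuple realizing $t$, and let $F$ be the identity.
\end{proof}

We now pass to a minimal range, as is done for cores in \cite{MP}.

\begin{lemma}\label{core}
There is a chart $u\colon\CL\to\CL$ which is the identity on its range $\CG$ and has the following property. Every chart $f\colon\CL\to\CL$ with values in $\CG$ permutes $\CG$, and the inverse permutation is induced by another such chart.
\end{lemma}

\begin{proof}
The charts $\CL\to\CL$ form a closed submonoid of a product of finite monoids. By compactness and Zorn's lemma, one of them, say $u_0$, has a range $\CG$ which is minimal under inclusion. If $f$ has values in $\CG$, then the range $f(\CG)$ of $fu_0$ equals $\CG$. As there are finitely many lists in given variables, $f$ permutes $\CG$. The inverse is induced by $\lim_n f^{n!-1}$. Put $u:=\lim_n u_0^{n!}$.
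\end{proof}

{\bf We fix $u$ and $\CG$.} The members of $\CG$ are called \emph{good}, and $\CG_m$ is the finite set of good lists in $m$ variables. Good lists are closed under substitution. A chart is \emph{good} if all its values are good. For example, $u$ gives a good chart from every list.

\begin{definition}
Let $x,y$ be disjoint finite tuples of variables, and let $B\in\CL(t)$ have the new variables $(x,y)$. The restrictions of $B$ to $x$ and to $y$ are its \emph{ends}.
\begin{enumerate}
\item Let $G\in\CL(t)$ have the new variables $(x_0,x_1,y_0,y_1)$, where each $x_i$ is a copy of $x$ and each $y_j$ is a copy of $y$. Write $G^{ij}$ for its restriction to $(x_i,y_j)$, regarded as a list in $(x,y)$. We call $G$ a \emph{square on $B$} if $G^{00}=G^{11}=B$.
\item A \emph{ladder over $t$} with \emph{base} $B$ is a sequence $(B;G_1,\ldots,G_r)$, where $r\geq0$ and each $G_i$ is a square on $B$. Its ends are those of $B$. Its \emph{values} are
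\[\nu_j:=\nu\Big(\supp\ov B\cup\bigcup_{1\leq i\leq j}\big(\supp\ov{G_i^{01}}\cup\supp\ov{G_i^{10}}\big)\Big)\qquad(0\leq j\leq r).\]
Its \emph{height} is the number of $j\geq1$ with $\nu_j\neq\nu_{j-1}$.
\end{enumerate}
\end{definition}

\begin{notation}
Let $\Delta_B$ be the square obtained from $B$ by substituting $x$ for both $x_i$ and $y$ for both $y_j$. For a square $G$ on $B$, let $G^*$ be obtained by exchanging the indices $0$ and $1$. Put
\[G^+:=GG^*,\qquad G^0:=\Delta_B,\qquad G^-:=G^*G.\]
These are squares on $B$. For $\epsilon\in\{+,0,-\}$ put $C^\epsilon(G):=(G^\epsilon)^{01}$, so that
\[C^+(G)=G^{01}G^{10},\qquad C^0(G)=B,\qquad C^-(G)=G^{10}G^{01}.\]
Note that $(G^\epsilon)^{10}=C^{-\epsilon}(G)$, and that $C^+(G)$ and $C^-(G)$ have the same support.
\end{notation}

\begin{remark}\label{top}
\begin{enumerate}
\item The sets of rows defining the values increase with $j$. So for fixed $x,y$, heights are bounded by the number of types of $K$ of the length of $(c,x,y)$. The bound does not depend on $t$.
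\item A ladder over $\emptyset$ with ends $p,q$ can be extended by one square so that its last value becomes $\gamma(p,q)$. To see this, take the pattern of $c$ together with two independent realizations $(x_0,y_0)$ and $(x_1,y_1)$ of the base $B$, and enumerate it beginning with $\Delta_B$. This is a square $G$ on $B$. The support of $G^{01}$ is that of an independent pair, and it contains the support of every list with ends $p,q$.
\end{enumerate}
\end{remark}

A chart need not preserve products. The next lemma says that it does so in one situation, as far as $N$ can tell. Its proof is where we use the surjectivity of $\oplus$.

\begin{lemma}\label{onelevel}
Let $h$ be a chart from $t$, and let $G$ be a square on $B\in\CL(t)$. Let $A_j,A'_j$ $(j\in J$, with $J$ finite and non-empty$)$ be lists with the same variables and ends as $B$, such that $\supp B\subseteq\supp A_j$. Put
\[\lambda^\epsilon:=\bigcup_{j\in J}\supp\ov{h\big(A_j\,C^\epsilon(G)\,A'_j\big)}.\]
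Then $\nu(\lambda^+\cup\lambda^0\cup\lambda^-)=\nu(\lambda^+)$.
\end{lemma}

\begin{proof}
Let $k$ be an even number such that $k/2$ exceeds the number of patterns of the length of $(c,x,y_0,y_1)$. Order $\{0,1\}^k$ lexicographically. We first build a list $W\in\CL(t)$ in new variables $x_{w,j}$ and $y_w$, where $w\in\{0,1\}^k$ and $j\in J$.

The $A_j$ have the same restriction to $y$, so they can be amalgamated to a list in new variables $(x^j)_{j\in J}$ and $y$. Substitute $x^j$ for every $x_{w,j}$ and $y$ for every $y_w$, and call the result $L$. Define $L'$ from the $A'_j$ in the same way. For $1\leq i\leq k$, let $W_i$ be obtained from $G^+$ by substituting $x_{w_i}$ for $x_{w,j}$ and $y_{w_i}$ for $y_w$. Put
\[W:=L\,W_1\cdots W_k\,L'.\]
The restriction of $W_i$ to $(x_{w',j},y_w)$ is $C^+(G)$, $B$ or $C^-(G)$, according as $w'_i<w_i$, $w'_i=w_i$ or $w'_i>w_i$. After $A_j$, the factors $B$ add no rows, and only the first factor of the form $C^\pm(G)$ can add any. Therefore
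\[W\restriction(x_{w',j},y_w)=A_j\,C^\epsilon(G)\,A'_j,\tag{$*$}\]
where $\epsilon$ is $+$, $0$ or $-$ according as $w'<w$, $w'=w$ or $w'>w$.

Let $(a'_{w,j},b'_w)_{w,j}$ realize $\ov{hW}$, and let $z:=0101\cdots01\in\{0,1\}^k$. Let $a^*$ be the $\oplus$-sum of all the $a'_{w',j}$ with $w'\leq z$ and $j\in J$. Let $b^*_w$ be the sum of the same number of copies of $b'_w$. These are tuples from $S$, as the summands of each have the same pattern over $c$. By $(*)$,
\[\pat(c,a^*,b^*_w)=\begin{cases}\lambda^+&\text{if }w>z,\\ \lambda^+\cup\lambda^0\cup\lambda^-&\text{if }0\cdots0<w<z.\end{cases}\tag{$**$}\]

Now let $b$ realize the restriction of $\ov B$ to $y$, and let $(b^0,b^1)$ realize the restriction of $\ov{G^+}$ to $(y_0,y_1)$. Put
\[b_w:=b\oplus b^{w_1}\oplus\cdots\oplus b^{w_k}.\]
The pattern of $(c,(b_w)_w)$ is the support of the restriction of $\ov W$ to $(y_w)_w$. Since $h$ is a chart, the families $(b_w)_w$ and $(b'_w)_w$ have the same type in $N$. So does $(b^*_w)_w$, which has the same pattern over $c$ as $(b'_w)_w$. Hence there is a tuple $a$ from $S$ such that
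\[\tp^N(\pi a,\pi b_w)=\tp^N(\pi a^*,\pi b^*_w)\quad\text{for all }w.\]

Write $a=a^0\oplus a^1\oplus\cdots\oplus a^k$ with tuples $a^i$ from $M$. Then
\[\pat(c,a,b_w)=\pat(c,a^0,b)\cup\bigcup_{i=1}^k\pat(c,a^i,b^{w_i}).\]
By the choice of $k$, there are odd $i<i'$ with $\pat(c,a^i,b^0,b^1)=\pat(c,a^{i'},b^0,b^1)$. So $\pat(c,a,b_w)$ does not change when the letters $w_i$ and $w_{i'}$ are exchanged. Take $w:=z_1\cdots z_{i-1}10\cdots0$, and let $\tilde w$ be the result of the exchange. As $z_i=0$, $z_{i+1}=1$ and $i'\geq i+2$, we have $0\cdots0<\tilde w<z<w$. The lemma now follows from $(**)$.
\end{proof}

\begin{theorem}\label{transport}
Let $(B;G_1,\ldots,G_r)$ be a ladder over $t$, and let $h$ be a chart from $t$. Then there is a ladder with base $hB$, all of whose squares are values of $h$, which has the same last value and at least the same height.
\end{theorem}

\begin{proof}
The new ladder consists of $r$ consecutive blocks. The $j$-th block enumerates, in any order, the squares
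\[h(\Delta_B\,G_1^{\epsilon_1}\cdots G_j^{\epsilon_j}),\qquad\epsilon\in\{+,0,-\}^j.\]
By naturality these are squares on $hB$. The first value is unchanged. So it suffices to show that the value reached at the end of the $j$-th block is the old value $\nu_j$.

For $0\leq i\leq j$, let $U_i$ be the union of the sets
\[\supp\ov{h\big(B\,C^{\epsilon_1}(G_1)\cdots C^{\epsilon_j}(G_j)\big)}\]
over all $\epsilon$ with $\epsilon_1=\cdots=\epsilon_i=+$. The value in question is $\nu(U_0)$, because the contributions of the base and of the earlier blocks are recovered by padding $\epsilon$ with zeros. For $i<j$, apply Lemma \ref{onelevel} to $G_{i+1}$, with the left factor $B\,C^+(G_1)\cdots C^+(G_i)$ and all the right factors $C^{\epsilon_{i+2}}(G_{i+2})\cdots C^{\epsilon_j}(G_j)\,B$. It gives $\nu(U_i)=\nu(U_{i+1})$. Finally, as $h$ is a chart,
\[\nu(U_j)=\nu\big(\ov{B\,C^+(G_1)\cdots C^+(G_j)}\big)=\nu_j.\qedhere\]
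\end{proof}

We call the new ladder the \emph{transport} of the given one by $h$.

\begin{corollary}\label{invariance}
If $f\colon\CL\to\CL$ is a good chart and $p,q$ are good lists, then $\gamma(fp,fq)=\gamma(p,q)$.
\end{corollary}

\begin{proof}
Start with any ladder over $\emptyset$ with ends $p,q$. Alternately extend it by Remark \ref{top}(2) and transport it by $f$. The height never decreases, and it increases whenever the sequence $\gamma(f^np,f^nq)$ changes its value. So by Remark \ref{top}(1) this sequence is eventually constant. It is also periodic, by Lemma \ref{core}.
\end{proof}

\section{A classification of settled sections}\label{sec:class}

In this section we compare two sections over the same list by the way in which they move under good charts. We show that once no freedom of movement can be lost any more, all sections move alike, up to a permutation of the good lists. {\bf We fix $m\geq1$.}

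\begin{definition}
\begin{enumerate}
\item For $p,p'\in\CG_m$, write $p\approx p'$ if $\gamma(q,p)=\gamma(q,p')$ for every good list $q$. The class of $p$ is denoted by $[p]$.
\item For $\rho\in\CL(t)$ with $m$ new variables, put
\[Q(\rho):=\big\{\,(h(t),[\ov{h\rho}])\mid h\text{ is a good chart from }t\,\big\}.\]
\item For a section $R$ over $t$, put $\Omega(R):=\{Q(R(p))\mid p\in\CG_m\}$.
\item A section $R$ over $t$ is \emph{settled} if $Q(hR(p))=Q(R(p))$ for all $p\in\CG_m$ and all charts $h$ from $t$. It is \emph{normal} if $\ov R$ is the identity on $\CG$.
\end{enumerate}
\end{definition}

\begin{remark}\label{settle}
\begin{enumerate}
\item The set $Q(\rho)$ is finite and non-empty, and $Q(h\rho)\subseteq Q(\rho)$ for every chart $h$. So for any section $R$, a chart $h$ minimizing $\sum_{p\in\CG_m}|Q(hR(p))|$ makes $hR$ settled.
\item If $R$ is settled, then so is every $hR$, and $\Omega(hR)=\Omega(R)$.
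\item Suppose that $R$ is settled and that the chart $\ov R$ is good. Let $g$ be a good chart inverting $\ov R$ on $\CG$. Then $Rg$ is normal and settled, $\Omega(Rg)=\Omega(R)$, and $R(p)=Rg(\ov Rp)$ for all good $p$.
\end{enumerate}
\end{remark}

\begin{remdef}
Since $\CG_m$ is finite, there is $m'\geq m$ such that in the definition of $\approx$ it is enough to consider $q\in\CG_{m'}$. A good list is \emph{full} if every member of $\CG_{m'}$, and hence of $\CG_m$, is obtained from it by substitution. Full lists exist: apply $u$ to the list of a tuple containing a realization of each member of $\CG_{m'}$. We fix $m''$ such that $\CG_{m''}$ contains a full list. By Lemma \ref{core}, good charts $\CL\to\CL$ send full lists to full lists.
\end{remdef}

\begin{lemma}\label{move}
Let $R,R'$ be normal sections over $t$ with $\Omega(R)\neq\Omega(R')$, and let $p,p'$ be full. Then there is a good chart $h$ from $t$ such that
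\[\gamma\big(\ov{hR}(p),\ov{hR'}(p')\big)\neq\gamma(p,p').\]
\end{lemma}

\begin{proof}
Suppose not. Let $h$ be any good chart from $t$, and put $f:=\ov{hR}$ and $f':=\ov{hR'}$. These are good charts. Let $q\in\CG_{m'}$ and $q'\in\CG_m$. By substitution in the equality $\gamma(fp,f'p')=\gamma(p,p')$, and by Corollary \ref{invariance},
\[\gamma(fq,f'q')=\gamma(q,q')=\gamma(fq,fq').\]
As $f$ permutes $\CG_{m'}$, it follows that $f'q'\approx fq'$. Since $h$ was arbitrary, $Q(R'(q'))=Q(R(q'))$ for all $q'\in\CG_m$, a contradiction.
\end{proof}

\begin{theorem}\label{class}
Let $R$ and $R'$ be settled sections over $t$ and $t'$, where $\nu(t)=\nu(t')$. Then $\Omega(R)=\Omega(R')$.
\end{theorem}

\begin{proof}
Call a ladder over a list $t$ \emph{separating} if its ends can be written as $R(p)$ and $R'(p')$, where $p,p'\in\CG_{m''}$ are full and $R,R'$ are settled sections over $t$ with $\Omega(R)\neq\Omega(R')$. Call it \emph{normal} if, in addition, its base is good and $R,R'$ are chosen normal. By Remark \ref{settle}, any transport of a separating ladder is separating, and its transport by a good chart is normal.

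Assume that the theorem fails. By Lemma \ref{canon}(1) and Remark \ref{settle}(2), it fails with $t=t'$. Then there is a separating ladder with no squares, since any two members of $\CL(t)$ can be amalgamated. By Remark \ref{top}(1), the separating ladders have a maximal height $k$. We shall construct a higher one.

\medskip

{\em Claim 1.} There is a normal separating ladder of height $k$, with ends $R(p)$ and $R'(p')$, whose last value is not $\gamma(p,p')$.

\medskip

{\em Proof of Claim 1.} Transporting by $u$, we get a normal separating ladder of height $k$, say with ends $R(p)$ and $R'(p')$. Take $h$ from Lemma \ref{move}. The transport by $h$ is normal, separating and of height $k$, and it has the same last value. For this ladder the roles of $p,p'$ are played by $\ov{hR}(p)$ and $\ov{hR'}(p')$. So the two ladders have different values of $\gamma$, and one of them is as required. This proves Claim 1.

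\medskip

Fix such a ladder, over $t$ and with base $B$.

\medskip

{\em Claim 2.} There is a ladder $(\ov B;G_1,\ldots,G_r)$ over $\emptyset$, of height greater than $k$, all of whose squares are good.

\medskip

{\em Proof of Claim 2.} Delete the parameters from the ladder of Claim 1. This leaves the values unchanged, and the ends become $p,p'$. Extending by Remark \ref{top}(2) raises the height to $k+1$. Now transport by $u$. The base is unchanged, because $\ov B$ is good. This proves Claim 2.

\medskip

It remains to put the parameters back. Define
\[R''(P):=R(uP)\,R'(uP).\]
Both factors extend $t$ and $uP$, so the product is defined. The map $R''$ is natural and $\ov{R''}=u$. Hence $R''$ is a section over $t$. Consider the two sequences
\begin{align*}
\Lambda_1&:=\big(R(\ov B)\,B;\ R(G_1)\,\Delta_B,\ldots,R(G_r)\,\Delta_B\big),\\
\Lambda_2&:=\big(B\,R'(\ov B);\ \Delta_B\,R'(G_1),\ldots,\Delta_B\,R'(G_r)\big).
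\end{align*}
They are ladders over $t$, since sections and products commute with restriction. As $R,R'$ are normal, deleting the parameters turns both bases into $\ov B$, and the squares into $G_i\Delta_{\ov B}$ and $\Delta_{\ov B}G_i$ respectively. So both ladders have the same values as the ladder of Claim 2, and their heights exceed $k$.

The ends of $B$ are $R(p)$ and $R'(p')$. Therefore the ends of $\Lambda_1$ are
\[R(p)R(p)=R(p)\quad\text{and}\quad R(p')R'(p')=R''(p'),\]
and the ends of $\Lambda_2$ are
\[R(p)R'(p)=R''(p)\quad\text{and}\quad R'(p')R'(p')=R'(p').\]
Choose a chart $h$ from $t$ such that $hR''$ is settled. The sections $hR$ and $hR'$ are settled too, and $\Omega(hR)\neq\Omega(hR')$. So $\Omega(hR'')$ differs from at least one of these two sets. Accordingly, the transport by $h$ of $\Lambda_1$ or of $\Lambda_2$ is separating. Its height exceeds $k$, a contradiction.
\end{proof}

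\section{Lascar distances in interpreted structures}\label{sec:lascar}

Let $\CN\succeq N$ be a monster model. For the moment $m$ is still fixed. Given a finite set $A\subseteq\CN$, we use its elements as variables, and let $T(A)$ be the set of lists $t$ with $\nu(t)=\tp(A)$. This set is finite and non-empty. By Theorem \ref{class} we may define
\[\Omega(A):=\Omega(R)\quad\text{for any settled section $R$ over any }t\in T(A).\]
It consists of at most $|\CG_m|$ non-empty subsets of $T(A)\times(\CG_m/{\approx})$.

\begin{lemma}\label{project}
For $A\subseteq A'$, the restriction map $T(A')\to T(A)$ induces a surjection $\Omega(A')\to\Omega(A)$.
\end{lemma}

\begin{proof}
Write $\partial$ for deletion of the variables in $A'\setminus A$. Take $s\in T(A')$, put $t:=\partial s$, and let $R$ be settled over $t$. Take $\iota$ from Lemma \ref{canon}(2), and a chart $g$ from $s$ such that $g\iota R$ is settled. It suffices to show that $\partial$ maps $Q(g\iota R(p))$ onto $Q(R(p))$ for each $p\in\CG_m$.

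If $h$ is a good chart from $g(s)$, then $\partial hg\iota$ is a good chart from $t$. So the image is contained in $Q(R(p))$. Conversely, $\partial g\iota$ is a chart from $t$, so $Q(R(p))=Q(\partial g\iota R(p))$. Every good chart from $\partial g(s)$ restricts to a good chart from $g(s)$ which commutes with $\partial$. Hence the image is all of $Q(R(p))$.
\end{proof}

\begin{lemma}\label{close}
If $b,b'\in S^m$ realize good lists $p\approx p'$, then $d(\pi b,\pi b')\leq1$.
\end{lemma}

\begin{proof}
Let $\psi(z)$ be a consistent formula of $N$. Applying $u$, we find a good list $q$ with $\psi\in\nu(q)$. Let $a$ realize $q$ independently from $(b,b')$. Then
\[\tp(\pi a,\pi b)=\gamma(q,p)=\gamma(q,p')=\tp(\pi a,\pi b'),\]
and Remark \ref{finitary} applies.
\end{proof}

\begin{theorem}\label{main}
$\Th(M)$ is hereditarily $2$-G-compact.
\end{theorem}

\begin{proof}
By Remark \ref{finitary}, it is enough to consider finite tuples in an interpreted structure with finitely many sorts and symbols. Its sorts can be merged into one. The interpretation uses finitely many parameters, whose type is realized in $M$. So we may assume that the structure is $N$. Let $a\equiv^Lb$ be finite tuples in $\CN$, each without repeated entries. We want to show $d(a,b)\leq2$.

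\medskip

{\em Claim.} For every complete type $r$ in finitely many variables, there are $z\models r$ and $a'$ such that $a'\equiv_za$ and $d(a',b)\leq1$.

\medskip

{\em Proof of Claim.} Let $m$ be the number of variables of $r$. Let $\Omega$ be the inverse limit of the sets $\Omega(A)$ over all finite $A\subseteq\CN$. By Lemma \ref{project}, it has at most $|\CG_m|$ elements and projects onto each $\Omega(A)$. The group $\Aut(\CN)$ acts on $\Omega$ by renaming variables.

For $\omega\in\Omega$ and a tuple $e$ without repetitions, let $\omega(e)$ be the coordinate of $\omega$ at the set of entries of $e$, with each variable renamed by its position in $e$. Then $(\sigma\omega)(\sigma e)=\omega(e)$ for $\sigma\in\Aut(\CN)$. So on tuples of a given length, the condition ``$\omega(e)=\omega(e')$ for all $\omega\in\Omega$'' is an invariant equivalence relation with finitely many classes. It follows that $\omega(a)=\omega(b)$ for all $\omega\in\Omega$.

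Let $A$ be the set of entries of $a$ and $b$. Take a settled section $R$ over some $t\in T(A)$, and $p\in\CG_m$ with $\nu(p)=r$. Put $\rho:=R(p)$, and choose $z$ in $\CN$ such that $(A,z)\models\nu(\rho)$. Then $z\models r$. Some $\omega\in\Omega$ has the coordinate $Q(\rho)$ at $A$. Since $\omega(a)=\omega(b)\neq\emptyset$, there are good charts $h,h'$ from $t$ such that
\[h(t)\restriction a=h'(t)\restriction b\qquad\text{and}\qquad\ov{h\rho}\approx\ov{h'\rho}.\]
Realize the list $h(t)\restriction a$ in $S$. Extend this one realization to a realization of $h\rho$ restricted to $a$ and the new variables, and also to a realization of $h'\rho$ restricted to $b$ and the new variables. Applying $\pi$, we get $a_0,z_1,z_2$ in $N$ with
\[a_0z_1\equiv az\qquad\text{and}\qquad a_0z_2\equiv bz.\]
By Lemma \ref{close}, some $\sigma\in\Aut(\CN)$ fixing a model sends $z_1$ to $z_2$. Take $\tau\in\Aut(\CN)$ sending $a_0z_2$ to $bz$, and put $a':=\tau\sigma a_0$. Then $a'z\equiv a_0z_1\equiv az$, and $d(a',b)=d(\sigma a_0,a_0)\leq1$. This proves the Claim.

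\medskip

By the Claim and compactness, there is $a'$ with $d(a',b)\leq1$ which has the same type as $a$ over an elementary copy of $N$. Hence $d(a,b)\leq2$.
\end{proof}

\section{Examples}\label{sec:ex}

Taking $K=\{0,1\}$ with both elements named, we obtain the answer to Rzepecki's question.

\begin{corollary}\label{aba}
The theory of atomless Boolean algebras has the strict order property and is hereditarily $2$-G-compact.
\end{corollary}

\begin{corollary}\label{reduced}
For every reduct $K_0$ of $K$, the theory of the reduced power $K_0^\omega/\Fin$ is hereditarily $2$-G-compact.
\end{corollary}

\begin{proof}
Make $K^\omega/\Fin$ a structure in the language of $M$, reading ``for all $\xi$'' as ``for all but finitely many indices''. Let the pattern of a tuple be the set of types of $K$ which it takes infinitely often. Since an infinite set can be split into any finite number of infinite sets, equality of patterns is a back-and-forth system between this structure and $M$. So it is a model of $\Th(M)$, and $K_0^\omega/\Fin$ is definable in it.
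\end{proof}

For instance, $(\mathbb Q,<)$, the random graph and the random partial order all have $\aleph_0$-categorical expansions with extremely amenable automorphism groups (see \cite{KPT}, \cite{BPT}). So their reduced powers are hereditarily G-compact. By \cite{CLPZ}, $(\mathbb Q,<)$ itself is not. We finish by showing that neither is the random partial order $\mathbb P$, using an analogue of the circles in \cite{CLPZ}. For $p,q\in\mathbb P$, let $\varepsilon(p,q)$ be $1$ if $p<q$, $-1$ if $p>q$, and $0$ otherwise. We need the \emph{rotation} of $\mathbb P$, which can be stated as follows.

\begin{fact}\label{rotation}\cite{PPPPS}
There are a non-empty proper upward closed set $F\subset\mathbb P$, with characteristic function $1_F$, and a permutation $f$ of $\mathbb P$, such that for all $p,q$,
\[\varepsilon(fp,fq)=\varepsilon(p,q)+1_F(p)-1_F(q).\]
\end{fact}

\begin{proposition}\label{poset}
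$\Th(\mathbb P)$ is not hereditarily G-compact.
\end{proposition}

\begin{proof}
For $n\geq2$ let $\mathbb P_n:=\mathbb P\times\mathbb Z/n\mathbb Z$, with a binary relation for each value of the function
\[\delta\big((p,i),(q,j)\big):=j-i+\varepsilon(p,q)\in\mathbb Z/n\mathbb Z.\]
We work in the many-sorted structure $(\mathbb P_n)_{n\geq2}$, which is interpretable in $\mathbb P$.

For $p,q\in\mathbb P$, the points incomparable with both form an elementary substructure over which $p,q$ have the same type. Hence $(p,i)\equiv^L(q,i)$ for each $i$. By Fact \ref{rotation}, the map $(p,i)\mapsto(fp,i+1_F(p))$ is an automorphism. Applying it with $p\notin F$ and $q\in F$, we get $(fp,i)\equiv^L(fq,i+1)$. So all the points of $\mathbb P_n$ have the same Lascar strong type.

By transitivity of $<$, we always have $\delta(x,y)+\delta(y,z)-\delta(x,z)\in\{0,\pm1\}$. If $d(x,y)\leq1$, then $\delta(x,z)=\delta(y,z)$ for some $z$, so $\delta(x,y)\in\{0,\pm1\}$. Consequently $\delta(w,y)-\delta(w,x)\in\{0,\pm1,\pm2\}$ for every $w$. Therefore
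\[d\big((p,0),(p,\lfloor n/2\rfloor)\big)\geq\tfrac12\lfloor n/2\rfloor,\]
and the diameters of the Lascar strong types are unbounded.
\end{proof}

\begin{corollary}
The random partial order is not interpretable in any model of $\Th(M)$. In particular, it is interpretable neither in an atomless Boolean algebra nor in any model of $\Th(\mathbb P^\omega/\Fin)$.
\end{corollary}

\end{document}
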